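\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bounded orbits of expanding cones]{Bounded orbits of expanding cones: Littlewood's problem for $\Sp_4$ and $G_2$}
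\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A17; Secondary 11J13, 11J61, 20G41}

\keywords{Littlewood conjecture, expanding cone, topological rigidity, homogeneous space, function field}

\begin{abstract}
Littlewood's conjecture says that every point of a certain closed unipotent orbit is unbounded under the expanding cone. We show that the corresponding statement for the maximal unipotent subgroups of $\Sp_4$ and $G_2$ is false, both over the real numbers and over Laurent series fields of odd characteristic. Over the reals, the Cassels--Swinnerton-Dyer conjecture implies that these are the only split simple groups of higher rank for which it fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec;introduction}

Bounded orbits of a higher rank diagonal group are expected to be rare. For the space of lattices this expectation takes the following form, which goes back to Cassels and Swinnerton-Dyer \cite{CSD} and to Margulis \cite{Margulis}.

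\begin{conj}\label{conj;csd}
For $n\ge 3$, every relatively compact orbit of the diagonal group on $\SL_n(\R)/\SL_n(\Z)$ is compact.
\end{conj}

The case $n=3$ implies Littlewood's conjecture. In dynamical terms, the latter asserts that the set
\[
\left\{\begin{pmatrix} e^{r}&0&0\\0&e^{s}&0\\0&0&e^{-r-s}\end{pmatrix}
\begin{pmatrix}1&0&x\\0&1&y\\0&0&1\end{pmatrix}\Z^3 : r,s\ge 0\right\}
\]
is unbounded for all $x,y\in\R$. Here and below, bounded means relatively compact. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the exceptions form a set of Hausdorff dimension zero.

The semigroup in this formulation is generated by the coroots of the unipotent group. It is the closure of what Shi \cite{Shi} calls the \emph{expanding cone}. So Littlewood's question makes sense for the unipotent radical of any parabolic subgroup of a split simple group. We study it for maximal unipotent subgroups, whose expanding cones are the largest.

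Throughout, $(\cO,k,\K)$ is either $(\Z,\Q,\R)$ or $(\F[t],\F(t),\F(\!(t^{-1})\!))$, where $\F$ is a finite field of odd characteristic. Let $G$ be a simply connected simple Chevalley group and let $\Gamma=G(\cO)$. Let $B=TU$ be the standard Borel subgroup, with simple roots $\alpha_1,\dots,\alpha_r$. The closed expanding cone of $U$ and the \emph{exceptional set} are
\begin{align*}
A^+&=\{\alpha_1^\vee(s_1)\cdots\alpha_r^\vee(s_r): s_i\in\K,\ |s_i|\ge 1\},\\
\cE(G)&=\{u\in U(\K): A^+u\Gamma \text{ is bounded in } G(\K)/\Gamma\}.
\end{align*}
No larger cone can have a bounded orbit through $u\Gamma$, since a direction outside $A^+$ contracts the highest weight vector of a fundamental representation, and this vector is rational and fixed by $u$. The set $\cE(\SL_2)$ is the set of badly approximable elements of $\K$. The analogue of Littlewood's conjecture is that $\cE(G)$ is empty when $r\ge 2$. Our main result disproves it for two of the three groups of rank two.

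\begin{thm}\label{thm;main}
Let $G$ be $\Sp_4$ or $G_2$. Then $\cE(G)$ is dense in $U(\K)$ and contains points defined over a quadratic extension of $k$. For $G=\Sp_4$ its Hausdorff dimension is at least $1$.
\end{thm}

The symplectic examples are explicit, see \eqref{eq;matrix}. Our second result shows that over the reals the list in Theorem \ref{thm;main} should be complete.

\begin{thm}\label{thm;converse}
Let $\K=\R$ and assume Conjecture \ref{conj;csd} for $n=3$. Then $\cE(G)$ is nonempty if and only if $G$ is $\SL_2$, $\Sp_4$ or $G_2$.
\end{thm}

There are two lines of earlier work. In positive characteristic, the $t$-adic Littlewood conjecture was disproved in characteristic $3$ by Adiceam, Nesharim and Lunnon \cite{ANL}, in further characteristics in \cite{GR,AB}, and in every odd characteristic by Lai and Sprang \cite{LS}. These results give bounded cone orbits for a product of two copies of $\SL_2$. Huang and Shi \cite{HS} used the examples of \cite{ANL,GR} to refute the function field version of Conjecture \ref{conj;csd} for $n=4$. Over the reals, Wang and Wei \cite{WW} constructed bounded orbits of the full diagonal group on $\Sp_{2m}(\R)/\Sp_{2m}(\Z)$ with inhomogeneous closures. Such orbits never meet $U(\R)\Gamma$, so they do not provide points of $\cE(G)$.

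Both groups in Theorem \ref{thm;main} have subgroups of type $A_1\times A_1$ containing $T$, and these carry many bounded orbits. The difficulty is to reach such an orbit from a point of $U(\K)\Gamma$ in all directions of $A^+$ at once. The cone consists of three Weyl chambers for $\Sp_4$ and of five for $G_2$. For $\Sp_4$ we use different rational sublattices in different chambers, an idea closely related to \cite[Lemma 2.1]{WW}. For $G_2$ we find a flag whose stabilizer in a subgroup of type $A_1\times A_1$ contains a suitable involution. Twisting by this involution keeps the flag rational and makes the corresponding torus orbit bounded. Theorem \ref{thm;converse} is an adaptation of the argument by which Cassels and Swinnerton-Dyer deduced Littlewood's conjecture from their isolation theorem.

These results fall short of the classical problems. They do not decide Conjecture \ref{conj;csd}, nor Littlewood's conjecture over $\R$ or over $\F(\!(t^{-1})\!)$. Both constructions use the fact that the boundary rays of $A^+$ lie on Weyl walls, which is not so for $\SL_3$.

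\section{Badly Approximable Linear Forms}

In this section we collect three elementary facts. We write $\|\cdot\|$ for the maximum norm.

\begin{de}
A linear form $\ell$ on $\K^2$ is \emph{badly approximable} if
\[
\inf_{0\ne v\in\cO^2}|\ell(v)|\,\|v\|>0.
\]
An element $\xi\in\K$ is badly approximable if the form $x+\xi y$ is.
\end{de}

This property is preserved by nonzero scalar multiples and by $\GL_2(\cO)$. Quadratic irrationals in $\K$ are badly approximable, by Liouville's inequality. The badly approximable elements form a set of Hausdorff dimension $1$ in $\K$, by Jarn\'ik \cite{Jarnik} for $\R$ and Kristensen \cite{Kristensen} for Laurent series.

\begin{lem}\label{lem;two}
Let $\ell_1,\ell_2$ be linearly independent badly approximable forms. Then
\[
\inf_{0\ne v\in\cO^2}|\ell_1(v)\ell_2(v)|>0.
\]
In particular, if both rows of $g\in\SL_2(\K)$ are badly approximable, then the orbit of $g\SL_2(\cO)$ under the diagonal group is bounded.
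\end{lem}

\begin{proof}
There are $c,C>0$ such that
\[
\min_i|\ell_i(v)|\ge c\|v\|^{-1}\quad\text{and}\quad \max_i|\ell_i(v)|\ge C^{-1}\|v\|
\]
for all nonzero $v\in\cO^2$. Multiplying these gives the first claim. The second follows from Mahler's criterion.
\end{proof}

\begin{lem}\label{lem;rational}
Let $\Sigma\subset G(\K)$ and $\gamma\in G(k)$. If $\Sigma\Gamma$ is bounded in $G(\K)/\Gamma$, then so is $\Sigma\gamma\Gamma$. Consequently $\cE(G)$ is either empty or dense in $U(\K)$.
\end{lem}

\begin{proof}
Choose a compact set $C\subset G(\K)$ with $\Sigma\subset C\Gamma$. As $\gamma$ commensurates $\Gamma$, there is a finite set $F$ with $\Gamma\gamma\subset F\Gamma$. Hence $\Sigma\gamma\subset CF\Gamma$. It follows that $\cE(G)$ is invariant under right multiplication by $U(k)$, which is dense in $U(\K)$.
\end{proof}

\begin{lem}\label{lem;norm}
For every $c\in k^*$ there is $\xi\in\K$, quadratic over $k$, whose conjugate $\bar\xi$ satisfies $\xi\bar\xi=-c$.
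\end{lem}

\begin{proof}
After multiplying $c$ by a square we may assume $c\in\cO$. If $b\in\cO$ and $|b|$ is large, then $b^2+4c$ is a square in $\K$. If it is a square in $k$, then it equals $y^2$ with $y\in\cO$, and $(y-b)(y+b)=4c$. Since $4c$ has finitely many divisors and $2\ne0$, this happens for finitely many $b$ only. For any other large $b$, take a root of $X^2-bX-c$.
\end{proof}

\section{Bounded Orbits for the Symplectic Group}

Let $G=\Sp_4$ be the group of the form $x_1\wedge x_4+x_2\wedge x_3$, and let $B$ be its upper triangular subgroup. Then
\[
A^+=\{\diag(s_1,s_2,s_2^{-1},s_1^{-1}): |s_1|\ge 1,\ |s_1s_2|\ge 1\}.
\]
For $\xi\in\K^*$ put
\begin{equation}\label{eq;matrix}
u(\xi)=\begin{pmatrix}
1&-\xi&1&\xi\\
0&1&-\xi^{-1}&0\\
0&0&1&\xi\\
0&0&0&1
\end{pmatrix}.
\end{equation}
Its rows are the linear forms
\begin{align*}
L_1&=(x_1+x_3)+\xi(x_4-x_2), & L_2&=x_2-\xi^{-1}x_3,\\
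L_3&=x_3+\xi x_4, & L_4&=x_4.
\end{align*}
We have
\begin{align*}
L_1\wedge L_4&=x_1\wedge x_4-\xi\, x_2\wedge x_4+x_3\wedge x_4,\\
L_2\wedge L_3&=x_2\wedge x_3+\xi\, x_2\wedge x_4-x_3\wedge x_4,
\end{align*}
so $u(\xi)\in U(\K)$. We also note the identity
\begin{equation}\label{eq;identity}
L_1+\xi L_2=x_1+\xi x_4.
\end{equation}

\begin{thm}\label{thm;sp}
If $\xi$ is badly approximable, then $u(\xi)\in\cE(\Sp_4)$.
\end{thm}

\begin{proof}
The natural map $\Sp_4(\K)/\Sp_4(\cO)\to\SL_4(\K)/\SL_4(\cO)$ is proper. By Mahler's criterion it is enough to find $\delta>0$ such that the conditions
\[
a=\diag(s_1,s_2,s_2^{-1},s_1^{-1})\in A^+,\qquad x\in\cO^4,\qquad \|au(\xi)x\|\le\delta
\]
force $x=0$. Writing $L_i$ for $L_i(x)$, the last condition reads
\begin{equation}\label{eq;small}
|L_1|\le\delta|s_1|^{-1},\quad |L_2|\le\delta|s_2|^{-1},\quad |L_3|\le\delta|s_2|,\quad |L_4|\le\delta|s_1|.
\end{equation}
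In what follows the implied constants depend only on $\xi$, and $\delta$ is sufficiently small in terms of $\xi$.

\emph{Case 1: $|s_2|\le|s_1|$.} Since also $|s_2|^{-1}\le|s_1|$ and $|s_1|\ge1$, all four numbers $|L_i|$ are at most $\delta|s_1|$. Thus $\|x\|\ll\delta|s_1|$, and
\[
|L_1|\,\|(x_1+x_3,\,x_4-x_2)\|\ll\delta^2.
\]
As $\xi$ is badly approximable, we get $x_1=-x_3$ and $x_2=x_4$. Therefore
\[
L_2=-\xi^{-1}(x_3-\xi x_4)\quad\text{and}\quad L_3=x_3+\xi x_4.
\]
These are badly approximable forms in $(x_3,x_4)$, and they are independent because the characteristic is not $2$. By \eqref{eq;small} we have $|L_2L_3|\le\delta^2$. Lemma \ref{lem;two} gives $x_3=x_4=0$, so $x=0$.

\emph{Case 2: $|s_2|\ge|s_1|$.} From \eqref{eq;identity} and \eqref{eq;small} we obtain
\[
|x_1+\xi x_4|\ll\delta|s_1|^{-1}\quad\text{and}\quad |x_4|\le\delta|s_1|.
\]
Since $|s_1|\ge1$, it follows that $|x_1+\xi x_4|\,\|(x_1,x_4)\|\ll\delta^2$. Hence $x_1=x_4=0$. Now $L_3=x_3$, so
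\[
|x_2-\xi^{-1}x_3|\le\delta|s_2|^{-1}\quad\text{and}\quad|x_3|\le\delta|s_2|.
\]
Since $|s_2|\ge1$, the same reasoning gives $x_2=x_3=0$.
\end{proof}

\begin{rem}
The analogue of Littlewood's conjecture also fails for the two maximal parabolic subgroups of $\Sp_4$. Let $\xi$ be badly approximable. For the Siegel parabolic the cone is $|s_1|,|s_2|\ge1$, and the forms $x_1+\xi x_4$, $x_2+\xi x_3$, $x_3$, $x_4$ give an obvious example. For the Heisenberg parabolic the cone is $|s_1|^{-1}\le|s_2|\le|s_1|$, and the argument of Case 1 applies to the forms
\[
x_1+\xi(x_4-x_2-x_3),\qquad x_2-\xi x_4,\qquad x_3+\xi x_4,\qquad x_4.
\]
\end{rem}

\section{Bounded Orbits for the Exceptional Group}

In this section $G=G_2$, and we prove the following statement.

\begin{thm}\label{thm;g2}
There is a quadratic extension $k'$ of $k$ inside $\K$ such that $\cE(G_2)\cap U(k')$ is nonempty.
\end{thm}

We use the standard structure theory of split groups, see \cite{Borel,Steinberg}. Let $\alpha$ and $\beta$ be the short and the long simple root, normalized by
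\[
(\alpha,\alpha)=2,\qquad(\beta,\beta)=6,\qquad(\alpha,\beta)=-3.
\]
The other positive roots are
\[
\omega_1=2\alpha+\beta,\quad \omega_2=3\alpha+2\beta,\quad \gamma_1=\alpha+\beta,\quad \gamma_2=3\alpha+\beta.
\]
The roots $\omega_1,\omega_2$ are the fundamental weights, so
\begin{equation}\label{eq;cone}
A^+=\{a\in T(\K): |\omega_1(a)|\ge1,\ |\omega_2(a)|\ge1\}.
\end{equation}
Moreover,
\begin{equation}\label{eq;products}
(\gamma_1,\gamma_2)=0,\quad(\omega_1,\gamma_1)=1,\quad(\omega_1,\gamma_2)=(\omega_2,\gamma_1)=(\omega_2,\gamma_2)=3.
\end{equation}

For a root $\rho$ let $x_\rho$ be the standard parametrization of the root group $U_\rho$. The groups $U_{-\omega_1}$ and $U_{-\omega_2}$ commute. Put
\[
n=x_{-\omega_1}(1)\,x_{-\omega_2}(1)\in G(k).
\]
By \eqref{eq;cone},
\begin{equation}\label{eq;conjugates}
\{ana^{-1}:a\in A^+\}\ \text{is relatively compact in }G(\K).
\end{equation}
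Our goal is to find $h\in G(\K)$ such that $T(\K)h\Gamma$ is bounded and the flag $Bnh\in B\backslash G$ is rational over $k$.

Let $\varepsilon\in T(k)$ be the involution with $\alpha(\varepsilon)=\beta(\varepsilon)=-1$. Then $\omega_1(\varepsilon)=\omega_2(\varepsilon)=-1$, so
\begin{equation}\label{eq;invert}
\varepsilon n\varepsilon^{-1}=n^{-1}.
\end{equation}
The centralizer $H$ of $\varepsilon$ is connected, since $G$ is simply connected and $\varepsilon$ is semisimple. Its roots are $\pm\gamma_1,\pm\gamma_2$. Let $\phi_i:\SL_2\to G$ be the standard homomorphism attached to $\gamma_i$, which sends the upper unipotent group to $U_{\gamma_i}$. Each coroot $\gamma_i^\vee$ has odd pairing with both $\alpha$ and $\beta$, so $\phi_1(-I)=\phi_2(-I)=\varepsilon$. Hence
\[
\phi:\SL_2\times\SL_2\to H,\qquad\phi(g_1,g_2)=\phi_1(g_1)\phi_2(g_2),
\]
is a separable isogeny with kernel $\{\pm(I,I)\}$.

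\begin{lem}\label{lem;klein}
There is a subgroup $V\cong(\Z/2\Z)^2$ of $H(k)\cap n^{-1}Bn$ with $\varepsilon\notin V$.
\end{lem}

\begin{proof}
We first show that $n^2$ lies in the open Bruhat cell. Over an algebraic closure of $k$, the elements $x_{-\omega_1}(y_1)x_{-\omega_2}(y_2)$ with $y_1y_2\ne0$ are all conjugate under $T$. So they lie in a single cell $BwB$. The closure of this cell contains $x_{-\omega_i}(1)\in Bs_{\omega_i}B$, where $s_{\omega_i}$ is the reflection in $\omega_i$. Thus $w\ge s_{\omega_1}$ and $w\ge s_{\omega_2}$ in the Bruhat order. Since $\omega_i$ is dominant, $s_{\omega_i}$ makes negative the five positive roots which are not orthogonal to $\omega_i$. So $s_{\omega_1}$ and $s_{\omega_2}$ are distinct elements of length $5$, and $w$ is the longest element of the Weyl group. This applies to $n^2=x_{-\omega_1}(2)x_{-\omega_2}(2)$.

It follows that $B_1=n^{-1}Bn$ and $B_2=nBn^{-1}$ are opposite Borel subgroups defined over $k$. Their intersection $S$ is a $k$-split maximal torus. By \eqref{eq;invert}, conjugation by $\varepsilon$ exchanges $B_1$ and $B_2$. Therefore $\varepsilon$ normalizes $S$ and acts on it as the longest element of the Weyl group, which in type $G_2$ is inversion. Let $V$ be the $2$-torsion subgroup of $S$. It lies in $S(k)$ and commutes with $\varepsilon$. Finally $\varepsilon\notin S$, because $\varepsilon$ acts nontrivially on $S$.
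\end{proof}

\begin{lem}\label{lem;involution}
There is $\sigma\in H(k)\cap n^{-1}Bn$ of the form $\sigma=\phi(\sigma_1,\sigma_2)$, where $\sigma_1,\sigma_2\in\SL_2(k^{\mathrm{sep}})$ have trace zero and all their off-diagonal entries are nonzero.
\end{lem}

\begin{proof}
Let $V$ be as in Lemma \ref{lem;klein}. Write each $\sigma\in V\setminus\{1\}$ as $\phi(\sigma_1,\sigma_2)$ over $k^{\mathrm{sep}}$. The pair $(\sigma_1,\sigma_2)$ is unique up to sign, and $\sigma_1^2=\sigma_2^2=\pm I$. If these squares were $I$, both $\sigma_i$ would be scalar and $\sigma$ would belong to $\{1,\varepsilon\}$. So $\sigma_i^2=-I$, which means that $\sigma_i$ has trace zero. In particular both projections $V\to\PGL_2$ are injective.

In characteristic different from $2$, a Borel subgroup of $\PGL_2$ contains no copy of $(\Z/2\Z)^2$. Any two nontrivial elements generate $V$. Hence for each $i$ there is at most one $\sigma\in V\setminus\{1\}$ for which $\sigma_i$ is upper triangular. As $V$ has three nontrivial elements, we can choose $\sigma$ so that neither $\sigma_1$ nor $\sigma_2$ is upper triangular.

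We claim that neither of them is lower triangular. Suppose that $\sigma_i$ is lower triangular, and let $j$ be the other index. Let $P\supset T$ be the parabolic subgroup whose roots are those $\rho$ with $(\rho,\gamma_i)\le0$. Its Levi subgroup $M\supset T$ has roots $\pm\gamma_j$. Let $\pi:P\to M$ be the projection. Our supposition gives
\[
\sigma\in P\quad\text{and}\quad\pi(\sigma)\in T\phi_j(\sigma_j).
\]
By \eqref{eq;products}, the element $n$ lies in the unipotent radical of $P$. Therefore $n\sigma n^{-1}\in B\cap P$, and
\[
\pi(\sigma)=\pi(n\sigma n^{-1})\in\pi(B\cap P)=TU_{\gamma_j}.
\]
So $\sigma_j$ is upper triangular, contrary to the choice of $\sigma$.
\end{proof}

\begin{lem}\label{lem;twist}
Let $\sigma$ be as in Lemma \ref{lem;involution}. There are a quadratic extension $k'$ of $k$ inside $\K$ and an element $h\in H(k')$ such that $\bar h=\sigma h$ and $T(\K)h\Gamma$ is bounded. Here the bar denotes conjugation of $k'$ over $k$.
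\end{lem}

\begin{proof}
The isogeny $\phi$ extends to a $k$-homomorphism
\[
\Phi:\{(g_1,g_2)\in\GL_2\times\GL_2:\det g_1=\det g_2\}\to H
\]
which is trivial on the scalar pairs $(zI,zI)$. It is given by $\Phi(g_1,g_2)=\phi(g_1/z,g_2/z)$, where $z^2=\det g_1$.

Since $\sigma\in H(k)$, every $k$-automorphism of $k^{\mathrm{sep}}$ multiplies $\sigma_1$ and $\sigma_2$ by a common sign. Let $\lambda$ be an off-diagonal entry of $\sigma_1$. Then $c=\lambda^2$ lies in $k^*$, and the matrices $m_i=\lambda\sigma_i$ have entries in $k$. They have trace zero and determinant $c$, and
\[
m_i^2=-cI,\qquad\Phi(m_1,m_2)=\sigma.
\]
By Lemma \ref{lem;norm} there is a quadratic irrational $\xi\in\K$ with $\xi\bar\xi=-c$. Put $k'=k(\xi)$ and $g_i=\xi I+m_i$. Both matrices $g_i$ have determinant
\[
d=\xi^2+c=\xi(\xi-\bar\xi)\ne0.
\]
So we may define $h=\Phi(g_1,g_2)\in H(k')$. From
\[
m_ig_i=\xi m_i-cI=\xi(m_i+\bar\xi I)=\xi\,\bar g_i
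\]
we conclude that $\sigma h=\bar h$.

It remains to prove boundedness. Each row of $g_i$ has one entry in $\xi+k$ and one entry in $k^*$. The ratio of these entries is a quadratic irrational, so the row is a badly approximable form. Write $g_i=\diag(d,1)g_i'$ with $g_i'\in\SL_2(\K)$. The rows of $g_i'$ are badly approximable too, and $h\in T(\K)\phi(g_1',g_2')$. Since $\phi(\SL_2(\cO)^2)\subset\Gamma$, Lemma \ref{lem;two} shows that
\[
\gamma_1^\vee(\K^*)\,\gamma_2^\vee(\K^*)\,\phi(g_1',g_2')\,\Gamma
\]
is bounded. The coroots $\gamma_1^\vee,\gamma_2^\vee$ span a sublattice of index $2$ in the cocharacter lattice. Hence $\gamma_1^\vee(\K^*)\gamma_2^\vee(\K^*)$ contains all squares of $T(\K)$, and it has finite index in $T(\K)$. Therefore $T(\K)h\Gamma$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;g2}]
Take $\sigma$, $k'$ and $h$ as above. Since $n\in G(k)$ and $n\sigma n^{-1}\in B$, the point $Bnh\in(B\backslash G)(k')$ satisfies
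\[
\overline{Bnh}=Bn\sigma h=Bnh.
\]
So it is a $k$-point. By the Bruhat decomposition, $G(k)$ acts transitively on $(B\backslash G)(k)$. Hence we can write
\[
nh=a_0u\gamma\qquad\text{with } a_0\in T(k'),\ u\in U(k'),\ \gamma\in G(k).
\]
For $a\in A^+$ we have
\[
au\gamma\Gamma=a_0^{-1}(ana^{-1})\,ah\Gamma.
\]
By \eqref{eq;conjugates} and Lemma \ref{lem;twist}, these points stay in a compact set. Lemma \ref{lem;rational}, applied to $\gamma^{-1}$, shows that $A^+u\Gamma$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
Quadratic points are provided by Theorem \ref{thm;g2} for $G_2$, and by Theorem \ref{thm;sp} with $\xi$ a quadratic irrational for $\Sp_4$. Density then follows from Lemma \ref{lem;rational}. For $\Sp_4$, the $(3,4)$ matrix entry is a Lipschitz map from $\cE(\Sp_4)$ to $\K$. By Theorem \ref{thm;sp} its image contains every badly approximable element. Hence $\cE(\Sp_4)$ has Hausdorff dimension at least $1$.
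\end{proof}

\section{The Remaining Simple Groups}

We now prove Theorem \ref{thm;converse}. Let $\K=\R$, let $X_3=\SL_3(\R)/\SL_3(\Z)$, and let $D$ be the group of positive diagonal matrices in $\SL_3(\R)$. We need the isolation theorem of Cassels and Swinnerton-Dyer in its dynamical form.

\begin{thm}[{\cite[Theorem 2]{CSD}}]\label{thm;isolation}
Let $y\in X_3$ have a compact $D$-orbit, and let $y_j\to y$ with $y_j\notin Dy$. Then $\bigcup_j Dy_j$ is unbounded.
\end{thm}

\begin{lem}\label{lem;sl3}
If Conjecture \ref{conj;csd} holds for $n=3$, then $\cE(\SL_3)$ is empty.
\end{lem}

\begin{proof}
Suppose that $u\in\cE(\SL_3)$, and let $C$ be the closure of $A^+u\Z^3$, a compact set. Put $a_s=\diag(e^s,e^{2s},e^{-3s})$. The set $\Omega$ of limit points of $a_su\Z^3$ as $s\to\infty$ is nonempty, compact and connected.

For each $d\in D$ we have $da_s\in A^+$ for all large $s$. Hence $D\Omega\subset C$. Fix $y\in\Omega$. By the conjecture, $Y=Dy$ is compact. Theorem \ref{thm;isolation} shows that $\Omega\cap Y$ is open in $\Omega$. It is also closed, so $\Omega\subset Y$.

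Let $\mathfrak r$ be the space of real $3\times3$ matrices with zero diagonal. For a small ball $\mathfrak b\subset\mathfrak r$ around $0$, the map $(Z,z)\mapsto\exp(Z)z$ is a homeomorphism from $\mathfrak b\times Y$ onto a neighborhood of $Y$. So for all large $s$ we can write
\[
a_su\Z^3=\exp(Z_s)z_s,\qquad z_s\in Y,\quad Z_s\in\mathfrak b,\quad Z_s\to0.
\]
By uniqueness of this representation, $Z_{s+1}=a_1Z_sa_1^{-1}$ for all $s$ beyond some $s_0$. Conjugation by $a_1$ expands the entries $(2,1)$ and $(2,3)$. Therefore the second row of $Z_s$ vanishes for $s\ge s_0$, and $\exp(Z_s)$ preserves the second coordinate of every vector.

As $u$ is upper triangular, the lattice $a_su\Z^3$ contains the vector $(e^s,0,0)$. It follows that $z_s$ contains a nonzero vector whose second coordinate is zero. Such a vector can be contracted to $0$ by $D$. This contradicts the compactness of $Y$.
\end{proof}

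\begin{proof}[Proof of Theorem \ref{thm;converse}]
The set $\cE(\SL_2)$ is nonempty, and so are $\cE(\Sp_4)$ and $\cE(G_2)$ by Theorem \ref{thm;main}. Let $G$ be any other simply connected simple Chevalley group, and suppose that $u\in\cE(G)$.

The Dynkin diagram of $G$ has two nodes joined by a simple bond. The corresponding standard parabolic subgroup has derived group $Q=\SL_3\ltimes N$, where $N$ is its unipotent radical, and $Q$ contains $U$. Since $Q(\Z)=Q(\R)\cap\Gamma$ is a lattice in $Q(\R)$, the inclusion
\[
Q(\R)/Q(\Z)\to G(\R)/\Gamma
\]
is proper \cite[Theorem 1.13]{Raghunathan}. The expanding cone of this copy of $\SL_3$ is generated by two simple coroots of $G$, so it lies in $A^+$. Hence its orbit through $uQ(\Z)$ is bounded in $Q(\R)/Q(\Z)$.

Projecting to $X_3$, we see that the image of $u$ under $Q\to\SL_3$ belongs to $\cE(\SL_3)$. This contradicts Lemma \ref{lem;sl3}.
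\end{proof}

\end{document}
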